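\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE Lovelock Naked Singularities\\[2mm] and Self-Gravitating Probes}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
In odd dimensions, the static solutions of Lovelock theory with mass below a gap $M_*$ are timelike naked singularities. Garraffo and Giribet showed that the five-dimensional ones are regular when probed by a test scalar field. That result and its later extensions keep the geometry fixed.

We include the full backreaction of a spherically symmetric massless scalar, on the asymptotically flat branch and in every odd dimension $D\geq5$. We prove that the nonlinear initial value problem is well posed with no boundary condition at the singularity, whose mass cannot change. If the total mass is below $M_*$, all the scalar energy is radiated away, and the metric returns to the original static one, uniformly in space and at least as fast as $t^{-2}$. No other smallness is assumed. The threshold is sharp, since for every total mass above $M_*$ there are data that never disperse. The main tool is a local energy decay estimate that allows arbitrary time dependence of the metric.
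\end{abstract}
\end{titlepage}

\section{Introduction}

\subsubsection*{Why self-gravitating probes?}

A timelike naked singularity threatens predictability, because the evolution of a field may depend on a boundary condition that the theory does not supply. Building on work of Wald \cite{Wald}, Horowitz and Marolf \cite{HM} made this into a test: a static space is quantum mechanically regular if the spatial part of the wave operator is essentially self-adjoint. Ishibashi and Hosoya \cite{IH} proposed a version in which one asks for unique evolution among fields of finite Sobolev norm. Garraffo and Giribet \cite{GG} showed that the naked singularities of the five-dimensional Boulware-Deser metric \cite{BD} pass this second test.

Such tests ignore the gravitational field of the probe. However, a spherical wave carries energy and focuses it exactly on the singularity. It might change the mass of the singularity, as null dust does in the same theory \cite{Maeda}. It might also stay bound to the singularity, hide it behind a horizon, or make the evolution break down. We will see that, below the black hole mass gap, none of these things happens.

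\subsubsection*{Naked singularities in Lovelock theory}

Consider the Lovelock Lagrangian $\sqrt{-g}\sum_{k=1}^K\alpha_k\mathcal R^k$, where $\mathcal R^k$ is the $k$th Euler density \cite{Lovelock}. Throughout the paper,
\[
D=2K+1\geq5,\qquad n=D-2\geq 3,\qquad \alpha_1=1,\quad \alpha_k\geq0,\quad\alpha_K>0 .
\]
Put $c_k=\alpha_k(D-3)!/(D-1-2k)!$. For $m>0$ define $A(r,m)=1-y$, where $y$ is the positive root of
\begin{equation}
F(r,y)\equiv\sum_{k=1}^Kc_k\,r^{2K-2k}y^k=m. \label{F}
\end{equation}
The asymptotically flat vacuum solution of mass $m$ is \cite{BD,Wheeler}
\begin{equation}
ds^2=-A\,dt^2+A^{-1}dr^2+r^2d\Omega_n^2 . \label{static}
\end{equation}
The function $A$ increases with $r$, starting from
\begin{equation}
A(0,m)=1-(m/M_*)^{1/K},\qquad M_*=c_K . \label{gap}
\end{equation}
For $m>M_*$ this is a black hole. For $0<m<M_*$ there is no horizon, and the sectional curvature $(1-A)/r^2$ diverges on the timelike line $r=0$. In five dimensions, with $\alpha=\alpha_2$, we have $M_*=2\alpha$, and $A$ is the branch $\sigma=-1$ of\footnote{Our $m$ is twice the mass parameter of \cite{GG}. The branch $\sigma=+1$ has ghosts \cite{BD}, and we consider it only in the discussion of test fields.}
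\begin{equation}
A=1+\frac{r^2}{4\alpha}+\frac{\sigma}{4\alpha}\sqrt{r^4+8\alpha m}. \label{BDm}
\end{equation}

\subsubsection*{Earlier work}

The test field analysis of \cite{GG} was extended to cubic Lovelock theory in \cite{MGH}, and recently to solutions with Yang-Mills charge in \cite{Mangut}. Dispersion of test waves around the Reissner-Nordstr\"om naked singularity was studied in \cite{ST}. Linearized gravitational perturbations of Lovelock naked singularities were examined by Camanho and Edelstein \cite{CE}, to whose results we return at the end. Semiclassical backreaction on conical singularities in three dimensions was computed perturbatively in \cite{Casals}.

Scalar collapse in Einstein-Gauss-Bonnet theory was studied numerically in \cite{Deppe}; see also \cite{Sury} on characteristics and horizon formation. In four-dimensional General Relativity with a regular center, Christodoulou proved that small scalar data disperse \cite{Chr1} and gave a criterion for trapping \cite{Chr2}. Luk and Oh \cite{LukOh} obtained decay rates for large solutions that are assumed to disperse. Nonlinear stability was recently established for Christodoulou's self-similar naked singularities \cite{Zheng}, which are dynamical objects of a different kind. We know of no earlier nonlinear well-posedness or stability theorem for the singularities of (\ref{static}).

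\subsubsection*{The result}

Let $\varphi(t,r)$ be a minimally coupled massless scalar, and write
\begin{equation}
ds^2=\frac{-N^2dt^2+dr^2}{A}+r^2d\Omega_n^2,\qquad A=A(r,m(t,r)),\qquad N(t,\infty)=1 . \label{metric}
\end{equation}
Here $m(t,r)$ is the generalized Misner-Sharp mass \cite{MN,MWR}. Define
\[
\Phi=\varphi_r,\qquad \Pi=\varphi_t/N,\qquad U=(\Phi,\Pi),
\]
\[
e=r^n(\Phi^2+\Pi^2),\qquad\|U\|^2=\int_0^\infty e\,dr .
\]
We write $U\in H^1$ if $\|U\|$ and $\|\partial_rU\|$ are finite. Initial data consist of the mass $m_0\in(0,M_*)$ of the singularity and any $U(0)\in H^1$. They determine the total mass $M=m(0,\infty)$. We will prove three statements.

\medskip\noindent
\textbf{(I)} \textit{All such data, of any total mass, have a solution for all $t\geq0$, with $U$ continuous in $H^1$. It is the only finite-energy solution, although no boundary condition is imposed at $r=0$. It satisfies $m(t,0)=m_0$, and it depends continuously on the data in the sense of (\ref{lip}) below.}

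\medskip\noindent
\textbf{(II)} \textit{Suppose that $M\leq M_1<M_*$ and that $I=\int_0^\infty(1+r)^2e(0,r)\,dr$ is finite. Then the Bondi mass $M_B(u)$ of the light cone leaving the singularity at time $u\geq 0$ obeys}
\begin{equation}
0\leq M_B(u)-m_0\leq\frac{CI}{(1+u)^2}, \label{bondi}
\end{equation}
\textit{and the metric converges to the static one of mass $m_0$:}
\begin{equation}
\sup_{r>0}\Big(|A(r,m(t,r))-A(r,m_0)|+|N(t,r)-A(r,m_0)|\Big)\leq\frac{CI}{(1+t)^2}. \label{conv}
\end{equation}
\textit{The constant $C$ depends only on the couplings, $m_0$ and $M_1$. For any total mass, the same estimates hold if $I<\infty$ and $\inf_{t,r}A>0$, with $C$ depending on the couplings, $m_0$, $M$ and this infimum.}

\medskip\noindent
\textbf{(III)} \textit{For every $m_0\in(0,M_*)$, $M>M_*$ and $\varepsilon>0$ there are smooth, compactly supported data of total mass $M$ for which a mass of at least $M-\varepsilon$ stays inside a fixed radius for all $t\geq0$, and $\inf_{t,r}A=0$.}

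\medskip
Statement (I) is the nonlinear counterpart of the regularity found in \cite{GG}. Statements (II) and (III) say that, in spherical symmetry, the singularity attracts all localized data below the gap, and that no larger mass has this property. We do not treat the borderline value $M=M_*$.

\subsubsection*{Overview}

In section 2 we revisit test fields, derive the coupled equations and prove (I). We also show that non-spherical test waves keep a unique evolution on the dynamical geometries. In section 3 we prove (II) and (III), and discuss the role of spherical symmetry.

\section{Probing the singularity}

\subsubsection*{Test fields: five dimensions are marginal}

It is useful to see first how much room the linear test leaves. Consider $(\Box-\mu^2-\xi R)\varphi=0$ on (\ref{static}), with $A=A_0+O(r^2)$ and $A_0>0$. The curvature scalar is $R=n(n-1)(1-A_0)/r^2+O(1)$. In the coordinate $x=\int_0^rdr/A$, the $l$th harmonic of $r^{n/2}\varphi$ is governed by $-\partial_x^2+V_l$, where
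\[
V_l=\left(\frac{n(n-2)}4+\frac{l(l+n-1)+\xi\, n(n-1)(1-A_0)}{A_0}\right)\frac1{x^2}+O(1).
\]
No boundary condition is needed in $L^2$ at $x=0$ if and only if the coefficient of $x^{-2}$ is at least $3/4$ \cite[Theorem X.10]{RS}. For (\ref{BDm}) this holds for all $l$ exactly when $\sigma\xi\leq0$.\footnote{The term $\xi R$ does not appear in the indicial equation of \cite{GG}, but it is of the same order as the centrifugal term.}

The minimally coupled $s$-wave in five dimensions therefore sits exactly at the critical value $3/4$. This is the mode whose self-gravity we now switch on.

\subsubsection*{The field equations}

Let $\nabla_a$ be the covariant derivative of the two-dimensional $(t,r)$ metric, and let $y=1-(\nabla r)^2$. With a suitable normalization of $\varphi$, the corresponding components of the Lovelock equations are \cite{MWR}
\[
-F_y\,(\nabla_a\nabla_br-g_{ab}\nabla^2r)-\tfrac12F_r\,g_{ab}=r^nT_{ab},
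\]
where $T_{ab}=\nabla_a\varphi\nabla_b\varphi-\frac12g_{ab}(\nabla\varphi)^2$. Set $m=F(r,y)$. Taking the trace, and contracting with $\nabla^br$, we get
\[
\nabla^2r=F_r/F_y=A_r,\qquad \nabla_am=2r^nT_{ab}\nabla^br .
\]
Nothing is lost in this step as long as $\nabla r$ is not null. Here and below, subscripts on $A$ and on
\[
\nu(r,m)=A_r/A
\]
denote partial derivatives of these functions of $(r,m)$. Put $p=2r^n\Phi\Pi$. In the gauge (\ref{metric}), the equations above and $\Box\varphi=0$ become
\begin{gather}
m_r=Ae,\qquad N=\exp\Big(-\int_r^\infty\nu(r',m(t,r'))\,dr'\Big), \label{con}\\
\Phi_t=(N\Pi)_r,\qquad\Pi_t=r^{-n}(r^nN\Phi)_r, \label{wave}\\
m_t=ANp . \label{mom}
\end{gather}
The angular equation follows from the Bianchi identity, and by a solution we mean a solution of (\ref{con})-(\ref{mom}). We recover the field as $\varphi=-\int_r^\infty\Phi\,dr$. With $\ell=r^n(\Pi^2-\Phi^2)$, equations (\ref{wave}) and $N_r=\nu N$ give
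\begin{equation}
e_t=(Np)_r+\nu Np,\qquad p_t=(Ne)_r+\nu Ne-\frac nrN\ell . \label{ep}
\end{equation}

We need a few properties of $A$. Since $yF_y\geq F$ and $0\leq rF_r\leq2KF$, it is a smooth function of $(r^2,m)$ for $m>0$, and
\[
-y/m\leq A_m=-1/F_y<0,\qquad0\leq A_r\leq2Ky/r .
\]
The ratio $F_r/F_y$ is homogeneous of degree one in $(r,\sqrt y)$, and $F_y$ vanishes only at $r=y=0$. Hence $A_r$ is also bounded for $r,y\leq1$. Wherever $A\geq0$ we thus have
\begin{equation}
|A_m|\leq1/m,\qquad0\leq A_r\leq C_0, \label{univ}
\end{equation}
with $C_0$ depending only on the couplings. Finally, at large $r$ the quantity $y/r^2$ is a smooth function of $m/r^{n+1}$ that vanishes at zero. So, if $m$ ranges over a compact subset of $(0,\infty)$ and $A\geq a>0$, then
\begin{equation}
\nu+|\nu_m|\leq\frac{Cr}{(1+r)^4},\qquad|\nu_r|\leq C,\qquad|A_m|\leq\frac C{(1+r)^2}. \label{nu}
\end{equation}
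Note that these bounds rely on $m$ staying away from zero. It is the mass of the singularity that keeps the equations uniformly regular at $r=0$.

\subsubsection*{Solving the constraints}

Fix $m_0\in(0,M_*)$ and $U$ with $\|U\|^2\leq L$, and integrate $m_r=Ae$ from $m(0)=m_0$. By (\ref{univ}),
\[
\frac d{dr}\log A=\nu+A_me\geq-\frac e{m_0},\qquad\frac d{dr}\log\frac NA=-A_me\geq0 .
\]
The first relation shows that the solution exists for all $r$ with $A>0$. The second shows that $N\leq A$, since $N/A\to1$ at infinity. Therefore
\begin{equation}
m_0\leq m\leq m_0+L,\qquad A\geq A(0,m_0)\exp(-L/m_0),\qquad0\leq N_r\leq C_0 . \label{apriori}
\end{equation}
The last bound does not depend on $L$. By (\ref{nu}), $N$ is also bounded below by a positive constant that depends on $m_0$ and $L$.

For a second pair $(\tilde m_0,\tilde U)$ we have
\[
|m-\tilde m|(r)\leq|m_0-\tilde m_0|+\int_0^r|e-\tilde e|\,dr'+C\int_0^re\,|m-\tilde m|\,dr' .
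\]
Gronwall's inequality and (\ref{nu}) give
\begin{equation}
\|m-\tilde m\|_{L^\infty}+\|N-\tilde N\|_{W^{1,\infty}}\leq C\big(|m_0-\tilde m_0|+\|U-\tilde U\|\big). \label{diff}
\end{equation}
This is uniform for bounded $\|U\|,\|\tilde U\|$ and for $m_0,\tilde m_0$ in a compact subset of $(0,M_*)$.

If $U\in H^1$, integrating from infinity gives $e(r)\leq2\int_r^\infty s^n|U||\partial_sU|\,ds$ and $e(r)\leq r\|\partial_rU\|^2$. Thus $e$ vanishes at both ends and is bounded by $2\|U\|\|\partial_rU\|$. Now regard $N$ as a radial function on $\mathbb R^{n+1}$, and let $\nabla$ denote the flat gradient from here on. The Hessian of $N$ has eigenvalues $N\nu/r$ and $N(\nu^2+\nu_r+\nu_mAe)$, so
\begin{equation}
\|\nabla^2N\|_{L^\infty}\leq C(m_0,L)\,(1+\|\partial_rU\|). \label{hess}
\end{equation}

\subsubsection*{Existence}

Identify $U$ with the pair $(\Phi\,x/|x|,\Pi)$ on $\mathbb R^{n+1}$. By Hardy's inequality, $\|\nabla U\|$ is comparable to $\|\partial_rU\|$. Equations (\ref{wave}) are the case $f=0$ of the symmetric hyperbolic system
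\begin{equation}
U_t=\mathcal D(NU)+f,\qquad\mathcal D(\mathbf v,\Pi)=(\nabla\Pi,\operatorname{div}\mathbf v). \label{sym}
\end{equation}

We use the standard linear theory of such systems \cite{Friedrichs,BS}. Suppose $N(t)$ is bounded in $W^{1,\infty}$ on $[0,T]$, $U(0)\in L^2$ and $f\in L^1_tL^2$. Then (\ref{sym}) has exactly one weak solution in $L^\infty_tL^2$. It is continuous in $L^2$, it obeys the local energy identity, and
\begin{equation}
\|U(t)\|\leq\|U(0)\|+\int_0^t\big(\tfrac12\|\nabla N\|_{L^\infty}\|U\|+\|f\|\big)dt'. \label{L2}
\end{equation}
If also $f=0$, $N(t)$ is bounded in $W^{2,\infty}$ and $U(0)\in H^1$, then $U$ is continuous in $H^1$ and
\begin{equation}
\|\nabla U(t)\|\leq\|\nabla U(0)\|+C\int_0^t\big(\|\nabla N\|_{L^\infty}\|\nabla U\|+\|\nabla^2N\|_{L^\infty}\|U\|\big)dt'. \label{H1}
\end{equation}
Spherical symmetry is preserved, by uniqueness.

Fix any $T$ and start from $U^0(t)=U(0)$. Given $U^k$, solve (\ref{con}) with central value $m_0$ to get $N^k$. Then let $U^{k+1}$ solve (\ref{wave}) with coefficient $N^k$ and the given data. By (\ref{apriori}) and (\ref{L2}), $\|U^k(t)\|^2\leq\|U(0)\|^2\exp(C_0T)$ for all $k$. We may therefore use a single value of $L$ for all the iterates.

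By (\ref{hess}) and (\ref{H1}), the function $b_k(t)=\max_{j\leq k}\|\nabla U^j(t)\|$ satisfies
\[
b_k(t)\leq\|\nabla U(0)\|+C_T\int_0^t(1+b_k)\,dt' .
\]
So the iterates are uniformly bounded in $H^1$. The difference $U^{k+1}-U^k$ solves (\ref{sym}) with coefficient $N^k$ and source $\mathcal D((N^k-N^{k-1})U^k)$. By (\ref{diff}) and (\ref{L2}),
\[
\|U^{k+1}-U^k\|(t)\leq C_T\int_0^t\|U^k-U^{k-1}\|\,dt' .
\]
The iterates thus converge in $C([0,T];L^2)$ to a solution of (\ref{con}) and (\ref{wave}) that is bounded in $H^1$. By (\ref{hess}) and the linear theory, this solution is continuous in $H^1$ and continuously differentiable in $L^2$.

It remains to check (\ref{mom}). Since $e$ is $C^1$ in $t$ with values in $L^1(dr)$, we may differentiate the mass equation in time. Using (\ref{ep}) and $A_r=\nu A$, we find that both $z=m_t$ and $z=ANp$ solve
\[
z_r=A_me\,z+Ae_t,\qquad z|_{r=0}=0 .
\]
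Hence they are equal. As $p$ is bounded and vanishes at infinity, $M$ is conserved. It also follows that $N$ is $C^1$ in $(t,r)$.

\subsubsection*{The mass of the singularity cannot change}

In this construction we chose to hold $m(t,0)$ fixed. We now show that no other choice is possible.

By a \textit{finite-energy solution} on $[0,T]$ we mean a pair $(m,U)$ with the following properties. The norm $\|U(t)\|$ is bounded, $m$ takes values in a compact subset of $(0,\infty)$, and $A$ has a positive lower bound. Equations (\ref{con})-(\ref{mom}) hold as distributions in the open region $r>0$. No value or flux is prescribed at $r=0$, and $m(t,0^+)$ is allowed to depend on time. The equations make $(m,U)$ weakly continuous in $t$, so the initial values are well defined.

First, $U$ solves (\ref{sym}) with $f=0$ on all of $\mathbb R^{n+1}$. Indeed, cutting off a test function at radius $\epsilon$ produces an error of at most $C\epsilon^{(n-1)/2}\sup_t\|U\|$, which tends to zero. By (\ref{nu}), $N(t)$ is bounded in $W^{1,\infty}$. The local energy identity therefore holds across the origin. With the weight $\zeta=\max(1-r/\epsilon,0)$ it reads
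\begin{equation}
\Big[\int\zeta e\,dr\Big]_0^t-\int_0^t\!\!\int\zeta N_r\,p\,dr\,dt'=\frac1\epsilon\int_0^\epsilon\!\!\int_0^tNp\,dt'dr . \label{noflux}
\end{equation}
The left side tends to zero with $\epsilon$, by dominated convergence.

Next, define
\[
\Theta(r,m)=\int_{\inf m}^m\frac{dm'}{A(r,m')} .
\]
This is smooth on the range of the solution, because $A$ decreases with $m$. By (\ref{con}) and (\ref{mom}) we have $m\in W^{1,1}_{\rm loc}$ and $\partial_t\Theta(r,m(t,r))=Np$. Also, $m$ is monotone in $r$, so $m(t,0^+)$ exists. The right side of (\ref{noflux}) thus tends to $\Theta(0,m(t,0^+))-\Theta(0,m_0)$. Since $\Theta$ is strictly increasing in $m$, every finite-energy solution satisfies
\begin{equation}
m(t,0^+)=m_0 . \label{frozen}
\end{equation}

\subsubsection*{Uniqueness and continuous dependence}

Let $(m,U)$ be a finite-energy solution. Let $(\tilde m,\tilde U)$ be one of the $H^1$ solutions constructed above, possibly with different data. Thanks to (\ref{frozen}), estimate (\ref{diff}) applies at each time. The difference $U-\tilde U$ solves (\ref{sym}) with source $f=\mathcal D((N-\tilde N)\tilde U)$, and
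\[
\|f\|\leq C\|\tilde U\|_{H^1}\big(|m_0-\tilde m_0|+\|U-\tilde U\|\big).
\]
From (\ref{L2}) and Gronwall's inequality,
\begin{equation}
\sup_{0\leq t\leq T}\|U-\tilde U\|\leq C\big(|m_0-\tilde m_0|+\|U(0)-\tilde U(0)\|\big). \label{lip}
\end{equation}
Equal data thus give equal solutions, and the solutions constructed for different $T$ agree. For fixed $T$, the constant in (\ref{lip}) is uniform for data in bounded sets of $H^1$ and central masses in compact subsets of $(0,M_*)$.

In summary, the initial data alone determine the evolution of both the field and the singular geometry. This proves (I).

\subsubsection*{A word on non-spherical test waves}

Each of these dynamical spaces is still regular, in the Sobolev sense, for minimally coupled test waves with any angular dependence. The equation $(\Box-\mu^2)v=0$ on (\ref{metric}) is
\[
(N^{-1}v_t)_t=r^{-n}(r^nNv_r)_r+\frac NA\big(r^{-2}\Delta_{S^n}-\mu^2\big)v .
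\]
On bounded time intervals, $N$ and $A$ are bounded above and away from zero. By (\ref{mom}) they are $C^1$ in $t$ with values in $L^\infty$. For a uniformly hyperbolic divergence-form equation on $\mathbb R^{n+1}$ with such coefficients, data in $H^1\times L^2$ have a unique weak solution bounded in that space \cite[Chapter XVIII, \S5]{DL}. Functions supported away from the origin are dense in $H^1(\mathbb R^{n+1})$. Any solution on $r>0$ with bounded Sobolev norm is therefore this one.

\section{The final state}

\subsubsection*{Light cones and the Bondi mass}

We now turn to (II). Assume that $A\geq a>0$ for all $t\geq0$. Below the gap this is automatic, since $m\leq M\leq M_1$ and (\ref{gap}) give $A\geq1-(M_1/M_*)^{1/K}$. Then (\ref{nu}) holds uniformly in time, and $N_0\leq N\leq1$ for some $N_0>0$. The symbol $\lesssim$ will hide constants that depend only on the couplings, $m_0$, $a$ and an upper bound for $M$.

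The operators $D_\pm=\partial_r\pm N^{-1}\partial_t$ differentiate with respect to $r$ along outgoing and incoming light rays. With $S_\pm=r^{n/2}(\Phi\pm\Pi)$ we have $S_\pm^2=e\pm p$ and
\begin{equation}
D_\pm m=AS_\pm^2 . \label{null}
\end{equation}
Let $C_u$ be the outgoing ray that starts at $(t,r)=(u,0)$, and let $J_u$ be the region to its future. The Bondi mass $M_B(u)$ is the limit of $m$ along $C_u$, so
\[
E(u)\equiv M_B(u)-m_0=\int_{C_u}AS_+^2\,dr\leq M-m_0\leq I .
\]
By (\ref{null}), $m$ does not increase toward the future along incoming rays. Hence
\begin{equation}
0\leq m-m_0\leq E(u)\quad\text{in }J_u , \label{mono}
\end{equation}
and $E$ is non-increasing. If $C_u$ is written as $t=t(u,r)$, then $t_r=1/N$, which gives $\partial_r\log(Nt_u)=\nu$ at fixed $u$. The measures $dt\,dr$ and $du\,dr$ are therefore comparable on $J_0$.

All the estimates below come from balance laws of the form
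\begin{equation}
P_t-(NQ)_r=-NB . \label{bal}
\end{equation}
By Stokes' theorem, the flux through the past boundary of a region equals the flux through its future boundary plus $\iint NB\,dt\,dr$. The flux is $\int P\,dr$ on a slice of constant $t$, $\int(P+Q)\,dr$ on an outgoing ray, and $\int(P-Q)\,dr$ on an incoming ray. The line $r=0$ does not contribute if $Q$ vanishes there. Our $P$ and $Q$ will be continuous and locally $W^{1,1}$ for $r>0$, which justifies these integrations.

We also use Hardy's inequalities
\begin{equation}
\int_0^b\frac{\chi^2}{r^{n+2}}\,dr\leq\frac4{(n+1)^2}\int_0^b\frac{\chi'^2}{r^n}\,dr,\qquad
\int_0^\infty r^{k-2}\varphi^2dr\leq\frac4{(k-1)^2}\int_0^\infty r^k\varphi'^2dr, \label{hardy}
\end{equation}
valid when $\chi(0)=0$, $\varphi(\infty)=0$ and $k>1$.

\subsubsection*{Local energy decay without smallness}

The first goal is an estimate of Morawetz type \cite{Morawetz}. The metric need not be close to a static one, and it need not vary slowly. We will construct a multiplier that uses only the bound (\ref{nu}) on $\nu$. To this end we replace the usual lower order terms in $\varphi$ by terms in the dual potential
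\[
\chi=\int_0^rs^n\,\Pi(t,s)\,ds,\qquad\chi_r=r^n\Pi,\qquad\chi_t=r^nN\Phi .
\]

For functions $X,q,\kappa$ of $r$ alone, set
\[
P=Xp-q\chi\Phi,\qquad Q=Xe-q\chi\Pi-\kappa\chi^2 .
\]
Equations (\ref{wave}) and (\ref{ep}) give
\begin{align*}
(Xp)_t-(NXe)_r&=-N\big[(X'-\nu X)e+nX\ell/r\big],\\
(q\chi\Phi)_t-(Nq\chi\Pi)_r&=-N\big[q\ell+q'\chi\Pi\big].
\end{align*}
So (\ref{bal}) holds with
\begin{equation}
B=(X'-\nu X)e+\Big(\frac{nX}r-q\Big)\ell-(q'+2\kappa r^n)\chi\Pi-(\kappa'+\nu\kappa)\chi^2 . \label{B}
\end{equation}
No time derivative of the metric appears here.

Choose $h=h_0(1+r)^{-3/2}$, with $h_0$ so large that $\nu\leq h/2$, and put $G=\exp(-\int_r^\infty h\,dr')$. Let $\rho$ be a large constant, write $s=\rho+r$, and take
\[
X=G\,\frac{r^n}{s^n},\qquad q=G\,\frac{nr^n}{s^{n+1}},\qquad\kappa=\frac1G\,\frac{n(n\rho+r)}{2rs^{n+2}} .
\]
Then $X'-hX=nX/r-q=Gn\rho\,r^{n-1}s^{-n-1}$. Since $e+\ell=2r^n\Pi^2$, expression (\ref{B}) becomes
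\begin{equation}
B=(h-\nu)(Xe+\kappa\chi^2)+\frac n{s^{n+1}}\left[2G\rho\,r^{2n-1}\Pi^2-\frac{\beta\,r^{n-1}}s\,\chi\Pi+\frac{\omega}{2Grs^2}\,\chi^2\right], \label{B2}
\end{equation}
where
\begin{align*}
\beta&=G(n\rho-r)+G^{-1}(n\rho+r)+Ghrs,\\
\omega&=n(n+3)\rho+n\rho^2/r+(n+2)r .
\end{align*}

The square bracket in (\ref{B2}) is non-negative provided $\beta^2\leq4\rho\,\omega$. To verify this, note that $|G^{\pm1}-1|$ and $hr$ are bounded by a constant times $r^{-1/2}$. Thus $|\beta-2n\rho|\leq C_1(\rho+r)r^{-1/2}$, with $C_1$ independent of $\rho$. By Young's inequality,
\begin{align*}
\beta^2&\leq\Big(1+\frac3n\Big)(2n\rho)^2+\Big(1+\frac n3\Big)(\beta-2n\rho)^2\\
&\leq4n(n+3)\rho^2+2C_1^2\Big(1+\frac n3\Big)\Big(\frac{\rho^2}r+r\Big).
\end{align*}
This is at most $4\rho\,\omega$ once $2n\rho\geq C_1^2(1+n/3)$. Fixing such a $\rho$, we have $B\geq hXe/2$ everywhere.

Now integrate over the triangle $J_u\cap\{t\leq T\}$. Near $r=0$ the density $e$ is bounded and $\chi=O(r^{1+n/2})$, so $Q$ vanishes at $r=0$. On $C_u$ we have $D_+\chi=r^{n/2}S_+$ and
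\[
P+Q=XS_+^2-qr^{-n/2}\chi S_+-\kappa\chi^2 .
\]
Since $X\leq1$, $q\leq n/r$ and $\kappa\geq0$, the first inequality in (\ref{hardy}) bounds this flux from above by a multiple of $\int_{C_u}S_+^2dr\leq E(u)/a$. On the side $t=T$, the same inequality and (\ref{mono}) give $\int|P|\,dr\lesssim\int e\,dr\leq E(u)/a$. Letting $T\to\infty$, we obtain
\begin{equation}
\iint_{J_u}\frac{r^n}{(1+r)^{n+3/2}}\;e\;dt\,dr\lesssim E(u). \label{iled}
\end{equation}

\subsubsection*{The return to the static solution}

To convert (\ref{iled}) into a rate we use the $r^p$-weighted method of Dafermos and Rodnianski \cite{DR}, on cones that extend down to the singularity. Set
\[
\psi=r^{n/2}\varphi,\qquad Y=D_+\psi=S_++\frac{n\psi}{2r},\qquad w=Y^2+\frac{\psi^2}{r^2},
\]
and let $\gamma=n(n-2)/4>0$. The wave equation reads
\[
D_-Y=-\nu Y+\Big(\frac\gamma{r^2}+\frac{n\nu}{2r}\Big)\psi .
\]
For $j=1,2$ define $P,Q$ by $P+Q=2r^jY^2$ and $P-Q=2\gamma r^{j-2}\psi^2$. Using the identity $(Nf)_r\pm f_t=N(D_\pm+\nu)f$, we find (\ref{bal}) with
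\[
B_j=jr^{j-1}Y^2+(2-j)\gamma r^{j-3}\psi^2-\nu r^j\Big(Y^2+\frac{\gamma\psi^2}{r^2}-\frac{n\psi Y}r\Big).
\]
All three kinds of flux are non-negative. Since $\Phi=O(r^{-n/2})$ and $n\geq3$, the function $w$ is bounded near $r=0$, so $Q$ vanishes there. By (\ref{nu}), $r\nu$ tends uniformly to zero at both ends and $r^2\nu$ is bounded. Hence there are constants $c,C>0$ and fixed radii $0<r_1<r_2$ such that
\begin{equation}
B_1\geq cw-Cw\,\mathbf 1_{[r_1,r_2]},\qquad B_2\geq-Cw . \label{Bj}
\end{equation}

The error in $B_1$ is controlled by (\ref{iled}). Indeed, on any outgoing ray and for $r\geq r_1$,
\[
\varphi^2\leq\Big(\int_{r_1}^\infty r^{3/2-n}dr\Big)\Big(\int_{r_1}^\infty r^{-3/2}S_+^2\,dr\Big),
\]
and the first factor is finite because $n\geq3$. Integrating over the rays that fill $J_u$ and using $S_+^2\leq2e$, we get
\begin{equation}
\iint_{J_u}w\,\mathbf 1_{[r_1,r_2]}\,dt\,dr\lesssim E(u). \label{loc}
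\end{equation}
Apply the law with $j=1$ to $J_u\cap\{t\leq T\}$ and let $T\to\infty$. As $S_+^2\lesssim w$, this gives
\begin{equation}
\mathcal E(u)\equiv\int_u^\infty E(u')\,du'\lesssim\int_{C_u}rY^2dr+E(u). \label{hier}
\end{equation}

Next consider the region bounded by $t=0$, the line $r=0$, the ray $C_u$ and an incoming ray that starts far out. By (\ref{hardy}), its initial flux is $\lesssim I$ for both values of $j$. The part of $\{r_1\leq r\leq r_2\}$ outside $J_0$ has $t\leq r_2/N_0$, and $\int w\,dr\lesssim M-m_0$ on every slice. Together with (\ref{loc}), this bounds the total error for $j=1$ by a multiple of $I$. Exhausting the space-time by such regions, we find $\iint_{t\geq0}w\,dt\,dr\lesssim I$. By (\ref{Bj}), the law with $j=2$ on the same regions then yields
\[
\int_{C_u}r^2Y^2dr\lesssim I\qquad\text{for all }u\geq0 .
\]

On the other hand, (\ref{hardy}) along $C_u$ gives $\int_{C_u}Y^2dr\lesssim E(u)$. Inserting both bounds in (\ref{hier}) by Cauchy-Schwarz, and recalling that $E\leq I$, we arrive at
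\[
\mathcal E^2\lesssim IE=-I\,\frac{d\mathcal E}{du} .
\]
It follows that $\mathcal E(u)\lesssim I/u$. Since $E$ is non-increasing, $uE(u)/2\leq\mathcal E(u/2)$. Together with $E\leq I$, this is (\ref{bondi}).

Finally, a point with $r\leq N_0t/2$ lies in $J_{t/2}$, where (\ref{mono}) gives $m-m_0\lesssim I(1+t)^{-2}$. For $r\geq N_0t/2$ we use $m-m_0\leq I$ and the bounds $|A_m|\lesssim(1+r)^{-2}$ and $|\nu_m|\lesssim(1+r)^{-3}$. This gives (\ref{conv}) for $A$ directly, and for $N$ through
\[
\log\frac{N(t,r)}{A(r,m_0)}=-\int_r^\infty\big[\nu(r',m(t,r'))-\nu(r',m_0)\big]dr' .
\]

In summary, the singularity absorbs nothing, the whole energy $M-m_0$ escapes to null infinity, and the original static geometry is restored. This proves (II).

\subsubsection*{Above the mass gap}

To see that $M_*$ cannot be replaced by a larger mass, we adapt Christodoulou's argument for thin incoming shells \cite{Chr2}. We no longer assume a uniform lower bound on $A$.

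Let $M>M_*$. We may suppose that $\varepsilon<M-M_*$. Define $r_H>0$ by $A(r_H,M-\varepsilon)=0$, and choose $r_0$ with $A(r_0,M)\geq1/2$. For $0<\delta\leq\min(1,r_H/4)$, take initial data $\Phi=\Pi$ equal to a multiple of a smooth bump supported in $(r_0,r_0+\delta)$. The total mass is continuous in the amplitude. As long as it does not exceed $M$, it is at least $m_0+\frac12\|U\|^2$. Some amplitude therefore gives total mass exactly $M$.

Let $\Gamma_1$ and $\Gamma_2$ be the incoming rays that start at $r_0$ and $r_0+\delta$. By finite speed of propagation, $U=0$ on $\Gamma_1$. Also, $S_-=0$ at $t=0$. The choice $P=Q=1/A$ satisfies (\ref{bal}) with
\[
B=(D_-+\nu)\frac1A=-\frac{A_m}AS_-^2\geq0,
\]
and it has no flux through incoming rays. Its initial flux between $\Gamma_1$ and $\Gamma_2$ is at most $2\delta$. Inside the strip between these rays we thus have
\begin{equation}
\int_{t={\rm const}}\frac{dr}A\leq2\delta,\qquad\int_{\rm outgoing}\frac{dr}A\leq\delta . \label{width}
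\end{equation}

Suppose that $m\geq M-\varepsilon$ on $\Gamma_2$ up to time $T$. Since $A>0$, this forces $r>r_H$ on $\Gamma_2$. By (\ref{width}) and $A\leq1$, the strip stays in $r\geq r_H/2$ up to that time. From (\ref{wave}),
\[
D_+S_-=-\nu S_--\frac n{2r}S_+ .
\]
Integrate this along an outgoing ray, from the point where it enters the strip, at which $S_-=0$, to $\Gamma_2$. Using $\nu\geq0$, (\ref{null}) and (\ref{width}), we find on $\Gamma_2$
\[
|S_-|\leq\frac n{r_H}\Big(\int AS_+^2\,dr\Big)^{1/2}\Big(\int\frac{dr}A\Big)^{1/2}\leq\frac{n\sqrt{M\delta}}{r_H} .
\]
By (\ref{null}), the mass lost along $\Gamma_2$ up to time $T$ is at most $(r_0+1)n^2M\delta/r_H^2$. For small $\delta$, independent of $T$, this is less than $\varepsilon/2$.

By continuity, $m\geq M-\varepsilon$ on $\Gamma_2$ at all times. In particular $m(t,r_0+1)\geq M-\varepsilon$ for all $t\geq0$. This is incompatible with (\ref{bondi}) and (\ref{mono}), so $\inf A=0$, which is how collapse appears in these coordinates. This proves (III).

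\subsubsection*{A word on non-spherical gravitational perturbations}

Spherical symmetry of the metric is essential to (II). Camanho and Edelstein \cite{CE} found that Lovelock naked singularities are generically unstable under gravitational perturbations of high angular momentum. In five dimensions their expression for the squared angular speed of the sound mode has the sign of $2H'/H-H''/H'$, with $H=\sqrt{r^4+8\alpha m}$, and this is negative near $r=0$. One should therefore not expect a version of (II) for general perturbations of the metric.

Our results also do not contradict cosmic censorship, since the singularity is already present in the initial data. They show that the regularity seen by test fields survives the exact self-gravity of a spherical probe, and that no such probe can destabilize the singularity while the total mass stays below the black hole gap.

\end{document}
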